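# Interacting spin–orbit-coupled bosons and the Dicke model: a no-go theorem and a tuned realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped spin–orbit-coupled atoms have been proposed as a simulator of the Dicke model. The proposal fails for the ideal gas, where the spin–spin terms induced by the center-of-mass and relative modes cancel. It has been suggested that interactions lift this cancellation and could restore the Dicke model by suppressing the relative modes. We show that no spin-independent interaction does so. The cancellation persists, and suppressing the relative modes produces a one-mode Hamiltonian with a full self-energy term, for which we give an error bound. Contact repulsion pushes the relative gap below the trap frequency. For attraction of any strength with a non-positive Fourier transform, we prove by reflection positivity that the ground state obeys $\langle S_z^2\rangle<N/4$ for every even $N$ and every Raman coupling. Its number of center-of-mass quanta is bounded independently of $N$, so there is no superradiant phase. For spin-independent contact attraction we exclude superradiance for odd $N$ as well. Finally, we show that spin-dependent contact interactions do yield the Dicke model, in the strongly bound limit with $g_{\uparrow\uparrow}^2-g_{\uparrow\downarrow}^2=24k^2/[m^2N(N+1)]$.

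## 1. Introduction

The Dicke model is the basic description of collective light–matter coupling in cavity quantum electrodynamics (QED). Above a critical coupling its ground state is superradiant, with a macroscopic polarization and a macroscopic photon number [1, 2]. Raman-dressed atoms in a harmonic trap [3] contain similar ingredients, since their pseudospin couples linearly to a quantized oscillation.

Hamner *et al.* [4] interpreted the polarization transition of such a condensate as a Dicke transition, and this interpretation remains in use [5]. Lian *et al.* [6] and Huang and Hu [7] derived spin squeezing from the same one-mode description. Chen, Zhang, and Pu [8] questioned that derivation and traced the squeezing to atomic collisions.

Hasan and Gietka [9] located the error for non-interacting atoms. They showed that the $N-1$ relative modes induce a spin–spin term that exactly cancels the one induced by the center of mass. They argued that contact interactions destroy this cancellation, and that a Dicke model could emerge if interactions moved all relative transitions far off resonance. They left a quantitative theory of the interacting gas as an open problem.

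Here we treat the interacting gas without a mean-field ansatz. We find that the proposed route is closed and that a different one is open.

1. The cancellation holds for every spin-independent interaction. Suppressing the relative modes does not give the Dicke model, and it removes the superradiant polarization, uniformly in $N$.
2. Contact repulsion lowers the relative gap and increases the virtual population of the relative modes.
3. Attraction forbids superradiance at every strength, whether or not the relative modes are suppressed. This is our main result. For even $N$ it is a sharp inequality, with the ideal gas of Ref. [9] as a case of equality.
4. A specific spin dependence of the contact interaction gives the Dicke model as a controlled limit.

Several of the tools are known. Cui and Ho [10] and Guan and Blume [11] removed the spin–orbit term from interacting gases by a spin-dependent gauge transformation, so the persistence of the cancellation is implicit in their work. The sum rule behind it also underlies the $A^2$ no-go theorem [12]. Our positivity argument adapts Lieb's method for the Hubbard model [13] and is close in spirit to the Vafa–Witten theorem [14]. Wei and Zhao [15] used reflection positivity for attractive lattice bosons to prove uniqueness of the ground state and $S_z=0$ when $S_z$ is conserved. Here the Raman term breaks that conservation law, and we bound the fluctuations of $S_z$. At mean-field level, Xu, Zhang, and Wu [16] found symmetric ground-state solitons, and Wen *et al.* [17] coupled the spin of a soliton to its motion variationally.

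Sections 2 and 3 define the gas and the Dicke benchmark. Section 4 illustrates the mechanism with two atoms, and Section 5 treats $N$ atoms with spin-independent interactions. Section 6 proves the no-go theorem for attraction. Section 7 constructs the Dicke limit and discusses scales, and Section 8 concludes. Technical steps are given in the appendices.

## 2. Interacting spin–orbit-coupled atoms in a harmonic trap

We set $\hbar=1$ and consider $N\ge2$ two-component bosons in one dimension,

$$
H=\sum_i h_i+\sum_{i<j}\left[w_0(x_i-x_j)+w_s(x_i-x_j)\,\sigma_z^{(i)}\sigma_z^{(j)}\right],\qquad
h=\frac{(p+k\sigma_z)^2}{2m}+\frac{m\omega^2x^2}{2}+\frac{\Omega}{2}\sigma_x , \tag{1}
$$

with $k,\omega,\Omega>0$. Each of $w_0$ and $w_s$ is a multiple of $\delta(x)$ plus a real, bounded, even, integrable function. The Fourier transforms $\hat w_0$ and $\hat w_s$ are then real, even, bounded and continuous. The Hamiltonian is defined as a quadratic form and has a discrete spectrum. Contact interactions correspond to

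$$
w_0=u_0\delta,\quad w_s=u_s\delta,\qquad g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=u_0+u_s,\quad g_{\uparrow\downarrow}=u_0-u_s . \tag{2}
$$

Let $X=\sum_ix_i/N$ and $P=\sum_ip_i=\sqrt{Nm\omega/2}\,(b+b^\dagger)$, where $b$ annihilates a center-of-mass quantum. The relative variables $r_i=x_i-X$ and $\pi_i=p_i-P/N$ obey $[r_i,\pi_j]=i(\delta_{ij}-1/N)$. We write

$$
S_\alpha=\tfrac12\sum_i\sigma_\alpha^{(i)},\qquad \Omega_c=\frac{2k^2}{m},\qquad g^2=\omega\Omega_c .
$$

Up to a constant,

$$
H=\omega b^\dagger b+\Omega S_x+\frac{g}{\sqrt N}(b+b^\dagger)S_z+\frac km\sum_i\pi_i\sigma_z^{(i)}+H_{\rm rel}+H_s , \tag{3}
$$

where $H_s$ is the $w_s$ term of Eq. (1) and

$$
H_{\rm rel}=\sum_i\left(\frac{\pi_i^2}{2m}+\frac{m\omega^2r_i^2}{2}\right)+\sum_{i<j}w_0(r_i-r_j). \tag{4}
$$

We do not rotate the spin, so its $x$ and $z$ axes are interchanged relative to the usual cavity convention.

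The ground state $\Phi$ of $H_{\rm rel}$, with energy $e_0$, is unique, positive, even and permutation symmetric. Let $\Pi$ project the relative motion onto $\Phi$. The relative gap $\Delta$ is the largest number such that $H_{\rm rel}-e_0\ge\Delta(1-\Pi)$ on the two-component bosonic space. The double commutator of $H_{\rm rel}$ with $r_i$ and $r_j$ gives the Thomas–Reiche–Kuhn sum rule

$$
\langle r_i\Phi|H_{\rm rel}-e_0|r_j\Phi\rangle=\frac{1}{2m}\left(\delta_{ij}-\frac1N\right). \tag{5}
$$

Let $\chi$ be the spin state with all spins along $-x$. The bosonic state $\sum_ir_i\sigma_z^{(i)}\Phi\chi$ is annihilated by $\Pi$ and has squared norm $N\langle r_1^2\rangle_\Phi$. Using it as a trial state together with Eq. (5) gives

$$
\zeta\equiv k^2\langle r_1^2\rangle_\Phi\le\left(1-\frac1N\right)\frac{\Omega_c}{4\Delta}. \tag{6}
$$

## 3. Many-body benchmark: Dicke and extended Dicke models

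We compare the gas with the one-mode Hamiltonians

$$
H_\eta=\omega b^\dagger b+\Omega S_x+\frac{g}{\sqrt N}(b+b^\dagger)S_z+\eta\,\frac{g^2}{N\omega}S_z^2 \tag{7}
$$

on the spin-$N/2$ multiplet. The Dicke model is $H_{\eta=0}$. For $\Omega<\Omega_c$ and $N\to\infty$ its ground state satisfies [1, 2]

$$
\frac{4\langle S_z^2\rangle}{N^2}\to1-\frac{\Omega^2}{\Omega_c^2},\qquad
\frac{\langle b^\dagger b\rangle}{N}\to\frac{\Omega_c}{4\omega}\left(1-\frac{\Omega^2}{\Omega_c^2}\right). \tag{8}
$$

We call a sequence of ground states superradiant if $\langle S_z^2\rangle/N^2$ does not tend to zero.

The case $\eta=1$ is the extended Dicke model of Jaako *et al.* [18], which has no superradiant transition. Its last term is the self-energy, which completes the square:

$$
H_1-\Omega S_x=\omega\left(b+\frac{gS_z}{\sqrt N\omega}\right)^{\dagger}\left(b+\frac{gS_z}{\sqrt N\omega}\right)\ge0 .
$$

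Other values of $\eta$ describe additional dipole–dipole interactions in a cavity [19].

## 4. Two atoms in a harmonic trap

The mechanism is easiest to see for two atoms with a harmonic interaction that shifts the relative frequency to $\omega_r$. With $d$ the relative mode,

$$
H=\omega b^\dagger b+\omega_rd^\dagger d+\Omega S_x+\frac{g}{2\sqrt2}\left(\sigma_z^{(1)}+\sigma_z^{(2)}\right)(b+b^\dagger)
+\frac{g}{2\sqrt2}\sqrt{\frac{\omega_r}{\omega}}\left(\sigma_z^{(1)}-\sigma_z^{(2)}\right)(d+d^\dagger). \tag{9}
$$

The spin couples to momentum, so a stiffer mode has a larger matrix element. Eliminating $d$ for $\Omega\ll\omega_r$ gives

$$
-\frac{g^2}{8\omega}\left(\sigma_z^{(1)}-\sigma_z^{(2)}\right)^2=\frac{g^2}{2\omega}\left(S_z^2-1\right), \tag{10}
$$

which does not depend on $\omega_r$. The population of the relative mode falls as $1/\omega_r$, but its energy shift stays fixed. The limit $\omega_r\to\infty$ therefore gives $H_1$ rather than the Dicke model.

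## 5. Exact results for $N$ atoms with spin-independent interactions

Throughout this section $w_s=0$.

### 5.1. Cancellation

Let $|\nu\rangle$ be the eigenstates of $H_{\rm rel}$ of every permutation symmetry, with excitation energies $\epsilon_\nu$. Since $\pi_i=im[H_{\rm rel},r_i]$, Eq. (5) gives

$$
\sum_{\nu\ne0}\frac{\langle\Phi|\pi_i|\nu\rangle\langle\nu|\pi_j|\Phi\rangle}{\epsilon_\nu}=\frac m2\left(\delta_{ij}-\frac1N\right). \tag{11}
$$

In the dispersive regime the relative modes thus induce the spin Hamiltonian

$$
-\frac{k^2}{2m}\sum_{ij}\left(\delta_{ij}-\frac1N\right)\sigma_z^{(i)}\sigma_z^{(j)}=\frac{g^2}{N\omega}S_z^2-\frac{Ng^2}{4\omega}. \tag{12}
$$

This cancels the center-of-mass term $-g^2S_z^2/(N\omega)$ for every $w_0$. The sum rule replaces the equal-frequency completeness relation used in Ref. [9].

The same calculation with $\epsilon_\nu^2$ in the denominator shows that the virtual population of the relative modes in the spin state $\chi$ is $N\zeta$. Spectral suppression of these modes therefore means $\zeta\ll1$.

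Equation (12) has an exact counterpart. The unitary $U=\exp(-ik\sum_ir_i\sigma_z^{(i)})$ commutes with $b$, $S_z$ and the interactions, and

$$
U^\dagger(p_i+k\sigma_z^{(i)})U=\pi_i+\frac{P+2kS_z}{N}.
$$

Consequently,

$$
U^\dagger HU=\frac\omega2+H_1+H_{\rm rel}+V, \tag{13}
$$

$$
V=\frac\Omega2\sum_i\left[(\cos2kr_i-1)\,\sigma_x^{(i)}-\sin2kr_i\;\sigma_y^{(i)}\right]. \tag{14}
$$

Here $H_1$ is given by Eq. (7) on the full spin space. At $\Omega=0$ all spin configurations are degenerate, so the cancellation holds to all orders in $k$.

### 5.2. Suppressed relative modes

Let $E_j$ be the eigenvalues of $H-e_0-\omega/2$ in increasing order. Let $\lambda_j$ be those of $H_1$ with $\Omega$ replaced by $f\Omega$, where $f=\langle\cos2kr_1\rangle_\Phi$ lies between $1-2\zeta$ and $1$. We show that, whenever $\lambda_j<\Delta-N\Omega/2$,

$$
0\le\lambda_j-E_j\le\frac{N^2\Omega^2\,\zeta}{\Delta-N\Omega/2-\lambda_j}. \tag{15}
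$$

Write $\tilde H=H_1+H_{\rm rel}-e_0+V$. Because $\Phi$ is even and symmetric, the block $\Pi\tilde H\Pi$ has eigenvalues $\lambda_j$. The min–max principle gives $E_j\le\lambda_j$.

The complementary block is at least $\Delta-N\Omega/2$, since $H_1-\Omega S_x\ge0$ and $\|\Omega S_x+V\|\le N\Omega/2$. Only $V$ connects the two blocks. Each bracket in Eq. (14) has norm $2|\sin kr_i|\le2k|r_i|$ as a spin matrix, so $\|V\Pi\|\le N\Omega\sqrt\zeta$. For any $t>0$ we obtain

$$
\tilde H\ge\left(\Pi\tilde H\Pi-N^2\Omega^2\zeta/t\right)\oplus\left(\Delta-N\Omega/2-t\right).
$$

Choosing $t=\Delta-N\Omega/2-\lambda_j$ and applying min–max again proves Eq. (15).

By Eq. (6), $\zeta\to0$ when $\Delta\to\infty$. Every low-lying level then converges to a level of $H_1$. A one-mode description does exist in this limit, but it always contains the full self-energy.

### 5.3. A bound uniform in $N$

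Equation (13) implies $H\ge e_0+\omega/2+\Omega S_x$. For an upper bound on the ground-state energy we use the trial state $\exp(-ik\sum_ix_i\sigma_z^{(i)})\,\Phi_{\rm cm}\Phi\chi$, where $\Phi_{\rm cm}$ is the vacuum of $b$. Its energy is

$$
e_0+\frac\omega2-\frac{N\Omega}{2}\langle\cos2kx_1\rangle ,
$$

with the average taken in $\Phi_{\rm cm}\Phi$. In that state $k^2\langle x_1^2\rangle=\zeta+\Omega_c/(4N\omega)$. Comparing the two bounds and using $\cos y\ge1-y^2/2$, we find that every ground state obeys

$$
-\frac{2\langle S_x\rangle}{N}\ge1-2\zeta-\frac{\Omega_c}{2N\omega}. \tag{16}
$$

Together with $S_x^2+S_z^2\le N(N+2)/4$ and $\langle S_x^2\rangle\ge\langle S_x\rangle^2$, this gives

$$
\frac{4\langle S_z^2\rangle}{N^2}\le4\zeta+\frac{2+\Omega_c/\omega}{N}\le\frac{\Omega_c}{\Delta}+\frac{2+\Omega_c/\omega}{N}. \tag{17}
$$

If the right side of Eq. (16) is negative, Eq. (17) is trivial.

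At large $N$, reproducing the Dicke polarization (8) thus requires $\zeta\ge(1-\Omega^2/\Omega_c^2)/4$. The condition meant to justify the one-mode model, $\zeta\ll1$, excludes a sizeable superradiant polarization.

### 5.4. Repulsive contact interactions

Take $w_0=u_0\delta$ with $u_0>0$, and write $e_0=(N-1)(\omega/2+\varepsilon)$ with $\varepsilon>0$. Let $E_{\rm kin}$, $E_{\rm trap}$ and $E_{\rm int}$ be the three contributions to $e_0$.

Stationarity under dilation gives $2E_{\rm kin}-2E_{\rm trap}+E_{\rm int}=0$, so $2E_{\rm trap}=e_0-E_{\rm int}/2$. The oscillator bound $E_{\rm kin}+E_{\rm trap}\ge(N-1)\omega/2$ gives $E_{\rm int}\le(N-1)\varepsilon$. Hence

$$
Nm\omega^2\langle r_1^2\rangle_\Phi=2E_{\rm trap}\ge\tfrac12(N-1)(\omega+\varepsilon).
$$

Combining this with Eq. (6) yields

$$
\zeta\ge\left(1+\frac\varepsilon\omega\right)\zeta_{\rm ideal},\qquad \Delta\le\frac{\omega^2}{\omega+\varepsilon}<\omega , \tag{18}
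$$

where $\zeta_{\rm ideal}=(1-1/N)\Omega_c/(4\omega)$. Repulsion therefore takes the relative modes further from suppression than they are in the ideal gas. The plane-wave phase of repulsive condensates [20] is consistent with Eq. (17) because $\zeta$ is large there.

## 6. Attractive interactions forbid superradiance

### 6.1. Statement

Attraction can open a large relative gap, but Eq. (17) leaves room for a transition at weak or intermediate attraction. We now exclude this. Assume that for all $q$

$$
\hat w_s(q)\ge0,\qquad \hat w_0(q)+\hat w_s(q)\le0 . \tag{19}
$$

For contact interactions this is the region $g_{\uparrow\downarrow}\le g_{\uparrow\uparrow}\le0$. It also covers spin-independent Gaussian and exponential attractions.

Under Eq. (19) the ground state is unique and $\langle S_z\rangle=0$. For every even $N$ and all $k,\omega,\Omega>0$, we prove

$$
\langle\sigma_z^{(1)}\sigma_z^{(2)}\rangle\le0,\qquad\text{equivalently}\qquad\langle S_z^2\rangle\le\frac N4, \tag{20}
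$$

$$
{\rm Prob}(S_z=M)\le e^{-2M^2/(N+1)}\,{\rm Prob}(S_z=0), \tag{21}
$$

$$
\langle b^\dagger b\rangle\le\frac{\Omega_c}{N\omega}\langle S_z^2\rangle\le\frac{\Omega_c}{4\omega}. \tag{22}
$$

Equation (20) is an equality for the ideal gas. It is strict whenever $\hat w_0(0)<0$, which holds for every non-zero interaction obeying Eq. (19) that is of contact, Gaussian or exponential form.

In the proof we first cut off the Fourier transforms at $|q|\le\Lambda$, which makes the interactions bounded. Appendix A shows that $e^{-tH}$ converges in norm as $\Lambda\to\infty$, so the non-strict operator inequalities below survive the limit.

### 6.2. Uniqueness

We work on the unsymmetrized $N$-atom space in the momentum representation. Conjugating with $\prod_i\sigma_z^{(i)}$ reverses the sign of $\Omega$.

For fixed spin, $h$ is a displaced oscillator in $p$, whose heat kernel is strictly positive. The Raman term now has negative off-diagonal elements and connects the two spin states. Hence $\exp(-t\sum_ih_i)$ has a strictly positive kernel.

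By Eq. (19), $\hat w_0\pm\hat w_s\le0$. Minus the interaction is therefore a non-negative combination of the momentum translations $e^{iq(x_i-x_j)}$. The Dyson series gives

$$
e^{-tH}\psi\ge e^{-t\sum_ih_i}\psi\qquad\text{for }\psi\ge0 .
$$

By the Perron–Frobenius theorem [21, Theorem XIII.44], the ground state $\Psi$ is unique and strictly positive in this representation. It is thus permutation symmetric and coincides with the bosonic ground state. Symmetry under the simultaneous reversal of all $x_i$ and $\sigma_z^{(i)}$ gives $\langle S_z\rangle=0$.

### 6.3. Reflection positivity

Let $N=2n$, and divide the atom labels into two groups of $n$. On the space of one group, let $\Theta$ be complex conjugation in position space followed by $\prod_i\sigma_x^{(i)}$. This time reversal is antiunitary and satisfies $\Theta^2=1$.

Write $\bar F=\Theta F\Theta$, so that $\bar x=x$, $\bar p=-p$, $\bar\sigma_x=\sigma_x$ and $\bar\sigma_z=-\sigma_z$. The Hamiltonian $K$ of one group, including its internal interactions, obeys $\bar K=K$.

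We identify $N$-atom states with Hilbert–Schmidt operators on one group through $u\otimes v\mapsto|u\rangle\langle\Theta v|$. Under this unitary map, $F\otimes\bar G$ acts as $Y\mapsto FYG^\dagger$.

Introduce the density and spin density of one group,

$$
\rho_q=\sum_{i\le n}e^{iqx_i},\qquad\tau_q=\sum_{i\le n}\sigma_z^{(i)}e^{iqx_i}.
$$

They obey $\bar\rho_q=\rho_{-q}$ and $\bar\tau_q=-\tau_{-q}$. The interaction between the groups is

$$
\int\frac{dq}{2\pi}\left(\hat w_0\,\rho_q\otimes\rho_{-q}+\hat w_s\,\tau_q\otimes\tau_{-q}\right).
$$

Since $\hat w_0\le0\le\hat w_s$, the Hamiltonian acts as

$$
H(Y)=KY+YK-\mathcal J(Y), \tag{23}
$$

$$
\mathcal J(Y)=\int\frac{dq}{2\pi}\left[|\hat w_0(q)|\,\rho_qY\rho_q^\dagger+\hat w_s(q)\,\tau_qY\tau_q^\dagger\right]. \tag{24}
$$

Both $\mathcal J$ and $Y\mapsto e^{-tK}Ye^{-tK}$ map positive semidefinite operators, denoted $Y\succeq0$, to positive semidefinite operators. So does every term of the Dyson series in $\mathcal J$. Therefore

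$$
e^{-tH}(Y)\succeq e^{-tK}Ye^{-tK}\succeq0\qquad\text{for }Y\succeq0 . \tag{25}
$$

Let $W$ represent $\Psi$, and let $E$ be its energy. Positive operators span the Hilbert–Schmidt space, so some $Y\succeq0$ has a non-zero overlap with $W$. As $t\to\infty$, $e^{-t(H-E)}(Y)$ converges to a non-zero multiple of $W$. We may therefore choose the phase of $\Psi$ so that $W\succeq0$. For every bounded $F$,

$$
\langle F\otimes\bar F\rangle={\rm Tr}\,(WFWF^\dagger)=\|W^{1/2}FW^{1/2}\|_{\rm HS}^2\ge0 . \tag{26}
$$

### 6.4. Spin fluctuations and center-of-mass quanta

Take $F=\sigma_z^{(1)}$ in Eq. (26). Since $\bar F=-F$, two spins in different groups have a non-positive correlation. By permutation symmetry this holds for every pair. The identity

$$
4\langle S_z^2\rangle=N+N(N-1)\langle\sigma_z^{(1)}\sigma_z^{(2)}\rangle
$$

then proves Eq. (20). Strictness is proved in Appendix B.

Next, let $a_l$ be the probability of one specified spin configuration with $l$ spins up. The projector on any configuration has the form $F\otimes\bar G$, where $F$ and $G$ project on configurations of one group. Both $F\otimes\bar F$ and $G\otimes\bar G$ project on configurations with exactly $n$ spins up. The Cauchy–Schwarz inequality for the non-negative form (26) thus gives $a_l\le a_n$. Hence

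$$
\frac{{\rm Prob}(S_z=M)}{{\rm Prob}(S_z=0)}\le\frac{\binom{N}{n+M}}{\binom Nn}=\prod_{l=1}^{|M|}\frac{1-y_l}{1+y_l},\qquad y_l=\frac{2l-1}{N+1}.
$$

The bound $(1-y)/(1+y)\le e^{-2y}$ proves Eq. (21).

Finally, Eq. (3) gives $[b,H]=\omega b+gS_z/\sqrt N$, so that

$$
(H-E+\omega)\,b\Psi=-\frac{g}{\sqrt N}S_z\Psi .
$$

Since $H-E+\omega\ge\omega$, we have $\|b\Psi\|\le g\|S_z\Psi\|/(\sqrt N\omega)$. This proves Eq. (22).

The spin variance and the number of quanta are thus both smaller than their Dicke values (8) by a factor of order $N$. Equation (21) also excludes the two-peaked distribution of a superradiant cat state.

When Eq. (20) is strict, every pair of atoms is entangled. A separable two-atom state supported on the symmetric subspace is a mixture of states $\phi\otimes\phi$, and each of these has $\langle\sigma_z^{(1)}\sigma_z^{(2)}\rangle\ge0$. Attraction therefore does create interparticle entanglement, but with antiferromagnetic correlations, opposite to those of the superradiant phase.

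### 6.5. Odd atom numbers and temperature

The division into equal groups requires even $N$, and we do not prove Eq. (20) for odd $N$. For spin-independent contact attraction, $w_0=-c\delta$, superradiance is nevertheless absent for both parities. Appendix C shows that at fixed $k$, $\omega$ and $\Omega$,

$$
\lim_{N\to\infty}\ \sup_{c\ge0}\ \frac{\langle S_z^2\rangle}{N^2}=0 . \tag{27}
$$

For an even number of distinguishable atoms, the non-strict bounds (20) and (21) also hold at every temperature. Each Dyson term of ${\rm Tr}[e^{-\beta H}F\otimes\bar F]$ is an integral, with non-negative weight, of ${\rm Tr}[A\otimes\bar A]=|{\rm Tr}A|^2$. Here $A$ is a product of $F$ and factors $e^{-sK}$, $\rho_q$ and $\tau_q$. The Gibbs state thus obeys $\langle F\otimes\bar F\rangle\ge0$ and is permutation invariant, which is all that the derivations of Eqs. (20) and (21) use.

## 7. Contact interactions that realize the Dicke model

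### 7.1. Strongly bound limit

A Dicke simulator must suppress the relative modes and also remove the self-energy that they leave behind. Spin-dependent contact interactions can do both.

In Eq. (2) take $u_0=-c$ and $u_s=-\kappa/c$, with $\kappa=u_0u_s$ fixed. Without the trap, the relative ground state at $u_s=0$ is McGuire's bound state [22],

$$
\Phi_c\propto\exp\Big(-\frac{mc}{2}\sum_{i<j}|x_i-x_j|\Big),\qquad e_c=-\frac{mc^2N(N^2-1)}{24}. \tag{28}
$$

The Hellmann–Feynman theorem gives $\langle\delta(x_1-x_2)\rangle=mc(N+1)/6$. The projection of $H_s$ onto $\Phi_c$ is therefore

$$
-\frac{\kappa m(N+1)}{3}\left(S_z^2-\frac N4\right),
$$

which is independent of $c$. It adds to the self-energy $2k^2S_z^2/(Nm)$ in Eq. (13).

Appendix D shows that all other contributions vanish as $c\to\infty$. For fixed $N$ and $j$, the $j$th eigenvalues satisfy

$$
E_j(H)=e_c+\frac\omega2+\frac{\kappa mN(N+1)}{12}+E_j(H_\eta)+O(c^{-2}),\qquad
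\eta=1-\frac{m^2N(N+1)}{6k^2}\,\kappa . \tag{29}
$$

The ground-state distributions of $S_z$ and $b^\dagger b$ converge to those of $H_\eta$ as well. Since $4\kappa=g_{\uparrow\uparrow}^2-g_{\uparrow\downarrow}^2$, the limit is the Dicke Hamiltonian, $\eta=0$, precisely when

$$
g_{\uparrow\uparrow}^2-g_{\uparrow\downarrow}^2=\frac{24k^2}{m^2N(N+1)} . \tag{30}
$$

Other values of $\kappa$ realize every member of the family (7).

Along the curve (30), $g_{\uparrow\uparrow}<g_{\uparrow\downarrow}<0$ and $g_{\uparrow\downarrow}/g_{\uparrow\uparrow}\to1$. For $\Omega<\Omega_c$ and large $N$, Eq. (20) therefore fails at coupling ratios arbitrarily close to one. The boundary $g_{\uparrow\downarrow}=g_{\uparrow\uparrow}$ of the no-go region is sharp.

### 7.2. Representative scales

The rubidium parameters quoted in Ref. [9] are $\omega/2\pi=50$ Hz and $\Omega_c/2\pi=14.2$ kHz. In the one-dimensional repulsive model, Eq. (18) then gives $\zeta>71\,(1-1/N)$, far from the suppressed regime.

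For the attractive gas, let $B=mc^2N(N-1)/8$ be the energy needed to remove one atom from the bound state. Equation (30) becomes

$$
\frac{u_s}{u_0}=\frac38\,\frac{N-1}{N+1}\,\frac{\Omega_c}{B}. \tag{31}
$$

At $B=10\,\Omega_c$ the required asymmetry is below four percent. A one-dimensional description also needs $B$ to be small compared with the transverse trap frequency. This favors nearly co-propagating Raman beams, since $\Omega_c\propto k^2$.

## 8. Conclusions & Outlook

The obstruction found in Ref. [9] for the ideal gas survives all spin-independent interactions. Relative modes that are far off resonance still contribute the full self-energy, and suppressing them also suppresses the polarization. Contact repulsion softens these modes. Attraction of the form (19) produces antiferromagnetic spin correlations at every strength and rules out superradiance.

A Dicke simulator based on a strongly bound gas consequently needs spin-dependent interactions. Equation (30) gives the required couplings, and Eq. (29) establishes the limit.

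Three questions remain open. We have not proved the finite-$N$ inequality (20) for odd $N$. Our finite-temperature statement concerns distinguishable atoms only. The error constant in Eq. (29) depends on $N$, so the thermodynamic limit is taken after the strong-binding limit.

## Appendix A. Removal of the cutoff

Let $\psi$ have finite kinetic energy, and let $D(y)$ be its density in a pair separation $y$ for a fixed spin configuration. Then

$$
\sup D\le\|\psi\|\,\|\partial_y\psi\|,\qquad \|D'\|_2\le2\|\psi\|^{1/2}\|\partial_y\psi\|^{3/2}.
$$

By the Cauchy–Schwarz inequality, discarding the components $|q|>\Lambda$ of a pair potential changes its expectation by at most

$$
\|\hat w\|_\infty\int_{|q|>\Lambda}\frac{dq}{2\pi}|\hat D(q)|\le C\Lambda^{-1/2}\|\psi\|_{H^1}^2 .
$$

The cutoff forms therefore converge relative to the form norm of $H$. This implies norm-resolvent convergence [21, Theorem VIII.25] and norm convergence of $e^{-tH}$. The same holds if only the interaction between the two groups is cut off, as is needed for Eq. (25).

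For large $\Lambda$ the cutoff Hamiltonians exceed $\frac12\sum_ih_i-C$. Their partition functions are thus uniformly bounded at each temperature, and the semigroups also converge in trace norm. This justifies the limit in Section 6.5.

## Appendix B. Strictness of the variance bound

Choose $q_0>0$ such that $\hat w_0(q)<0$ for $|q|\le q_0$. Let $\mathcal J_1$ be the density part of Eq. (24) restricted to this interval. The Hamiltonian $H+\mathcal J_1$ still has the form (23) with non-negative weights, so it obeys Eq. (25). Duhamel's formula then gives

$$
e^{-tE}W\succeq e^{-tK}We^{-tK}+\int_0^tds\;e^{-(t-s)E}\,e^{-sK}\mathcal J_1(W)\,e^{-sK}.
$$

For $v\in\ker W$, both terms on the right must have zero expectation. The first gives $We^{-tK}v=0$. By continuity in $s$ and $q$, the second gives $W\rho_{-q}v=0$ for $|q|\le q_0$. The projector $Z$ onto $\ker W$ therefore commutes with $K$ and with these $\rho_q$.

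As $q\to0$, $(\rho_q-\rho_{-q})/(2iq)$ converges pointwise to $Q=\sum_{i\le n}x_i$. Hence $Z$ commutes with $e^{iaQ}$ for all real $a$.

Let $J=\sum_{i\le n}(p_i+k\sigma_z^{(i)})$, and let $S_\alpha^L$ be the spin of one group. Then

$$
e^{-iaQ}Ke^{iaQ}=K+\frac amJ+\frac{na^2}{2m},
$$

$$
e^{iaJ}Ke^{-iaJ}=K+m\omega^2\left(aQ+\frac{na^2}{2}\right)+\Omega\left[(\cos2ka-1)S_x^L-\sin2ka\;S_y^L\right].
$$

These identities hold on the form domain of $K$, which is invariant under $Z$ and is a core for $J$ and $Q$. The first shows that $Z$ commutes with $J$. The second, at $2ka=\pi$ and $2ka=\pi/2$, then shows that $Z$ commutes with $S_x^L$ and $S_y^L$. It therefore commutes with $S_z^L$.

Suppose that $\langle\sigma_z^{(1)}\sigma_z^{(2)}\rangle=0$. Equation (26) with $F=S_z^L$ gives $W^{1/2}S_z^LW^{1/2}=0$, so $(1-Z)S_z^L(1-Z)=0$. Because $Z$ commutes with $S_z^L$, it follows that $S_z^LW=0$, that is, $S_z^L\Psi=0$. This is impossible, since by Section 6.2 the component of $\Psi$ with all spins up is non-zero.

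## Appendix C. Contact attraction for arbitrary $N$

To prove Eq. (27), take any sequence of couplings $c_N\ge0$. Passing to a subsequence, we may assume that $(N-1)c_N\to\lambda\in[0,\infty]$.

**Case $\lambda=\infty$.** The state $\Phi_c$ minimizes the untrapped relative energy, while $\Phi$ minimizes that energy plus the trap energy. Hence $\langle r_1^2\rangle_\Phi\le\langle r_1^2\rangle_{\Phi_c}$.

Under $\Phi_c^2$, the spacings $y_l$ between consecutive atoms are independent exponential variables with rates $mc\,l(N-l)$. The vector of ordered relative positions is $\sum_ly_lv_l$, with fixed vectors obeying $|v_l|^2=l(N-l)/N$. Minkowski's inequality gives

$$
\langle r_1^2\rangle_{\Phi_c}^{1/2}\le\frac{\sqrt2}{mcN}\sum_{l=1}^{N-1}\frac{1}{\sqrt{l(N-l)}}\le\frac{\sqrt2\,\pi}{mcN}.
$$

Thus $\zeta\to0$, and Eq. (17) proves the claim.

**Case $\lambda<\infty$.** We follow the compactness argument of Lewin, Nam, and Rougerie [23]. Let $\gamma_N^{(l)}$ be the $l$-atom density matrices of the ground state. Product trial states show that the energy per atom is at most $\inf\mathcal E+o(1)$, where

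$$
\mathcal E(u)=\langle u|h|u\rangle-\frac\lambda2\int n_u^2\,dx,\qquad n_u=|u_\uparrow|^2+|u_\downarrow|^2,\qquad\|u\|=1 .
$$

The delta potential is infinitesimally form bounded by the kinetic energy. Both ${\rm Tr}\,h\gamma_N^{(1)}$ and ${\rm Tr}\,\delta(x_1-x_2)\gamma_N^{(2)}$ therefore stay bounded. Since $h$ has compact resolvent, all $\gamma_N^{(l)}$ converge in trace norm along a subsequence.

The quantum de Finetti theorem [23, 24] states that such a consistent family of bosonic density matrices has the form

$$
\gamma^{(l)}=\int|u^{\otimes l}\rangle\langle u^{\otimes l}|\,d\mu(u)
$$

for a probability measure $\mu$ on unit vectors. The operator $h_1+h_2-\lambda\delta(x_1-x_2)$ is bounded below, so its expectation is lower semicontinuous. This gives $\int\mathcal E\,d\mu\le\inf\mathcal E$, and $\mu$ is supported on minimizers of $\mathcal E$.

Every minimizer $u$ is unpolarized. To see this, use the momentum representation of Section 6.2, and let $v$ be the componentwise modulus of $u$. Then $\langle v|h|v\rangle\le\langle u|h|u\rangle$ and $|\hat n_u|\le\hat n_v$. So $v$ is also a minimizer, with the same $\langle\sigma_z\rangle$.

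By its Euler–Lagrange equation, $v$ is a non-negative eigenvector of $h-\lambda n_v$. Because $\hat n_v\ge0$, the Perron–Frobenius argument shows that $v$ is the unique ground state of this operator. The operator commutes with time reversal, so $\langle v|\sigma_z|v\rangle=0$.

It follows that $\langle\sigma_z^{(1)}\sigma_z^{(2)}\rangle\to\int\langle u|\sigma_z|u\rangle^2d\mu=0$, which completes the proof.

## Appendix D. Convergence in the strongly bound limit

Since $U$ commutes with $H_s$, Eq. (13) remains valid with $H_s$ added. After rescaling the relative coordinates by $1/c$, it reads

$$
U^\dagger HU-e_c-\frac\omega2=H_1+c^2G-\kappa\Gamma+V_c+c^{-2}R .
$$

Here $G\ge0$ is the untrapped relative Hamiltonian at unit attraction, minus its ground-state energy. The other terms are

$$
\Gamma=\sum_{i<j}\delta(r_i-r_j)\sigma_z^{(i)}\sigma_z^{(j)},\qquad R=\frac{m\omega^2}{2}\sum_ir_i^2\ge0 ,
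$$

and $V_c$, which is Eq. (14) with $k$ replaced by $k/c$. In this appendix $\Pi$ projects onto the ground state $\Phi_1$ of $G$, and constants do not depend on $c$.

The operator $G$ has a gap. Its ground-state representation is

$$
\langle\varphi\Phi_1|G|\varphi\Phi_1\rangle=\frac1{2m}\int|\nabla\varphi|^2\,\Phi_1^2 .
$$

The density $\Phi_1^2$ is log-concave, and every log-concave probability density in finite dimension satisfies a Poincaré inequality [25]. Hence $G\ge\gamma(1-\Pi)$ for some $\gamma>0$.

By Section 7.1, the block of the Hamiltonian on the range of $\Pi$ is $H_*+O(c^{-2})$, where

$$
H_*=H_\eta+\frac{\kappa mN(N+1)}{12}.
$$

The error is bounded in norm and comes from $R$ and from the cosine in $V_c$. The min–max principle gives the upper bound in Eq. (29).

For the lower bound, drop $R$. Write $\psi=\psi_0+\psi_1$ with $\psi_0=\Pi\psi$, and set $a=\|G^{1/2}\psi_1\|$. The operator $H_1\ge-N\Omega/2$ commutes with $\Pi$. The term $\Gamma$ is form bounded by $G+1$, and $\|V_c\|\le N\Omega$. With $L=V_c-\kappa\Gamma$, the gap of $G$ gives

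$$
|\langle\psi_1|L|\psi_1\rangle|\le Ca^2,\qquad
2|\langle\psi_1|L|\psi_0\rangle|\le2Ca\|\psi_0\|\le\frac{c^2}{4}a^2+\frac{4C^2}{c^2}\|\psi_0\|^2 .
$$

For large $c$ it follows that

$$
U^\dagger HU-e_c-\frac\omega2\ge\left(H_*-C'c^{-2}\right)\oplus\left(\frac{\gamma c^2}{2}-\frac{N\Omega}{2}\right).
$$

The min–max principle gives the lower bound in Eq. (29).

The ground state of $H_\eta$ is non-degenerate, by the Perron–Frobenius theorem in the joint eigenbasis of $P$ and $S_z$. Evaluating the last inequality in the exact transformed ground state shows that this state converges, up to a phase, to the product of $\Phi_1$ and the ground state of $H_\eta$. Since $U$ commutes with $S_z$ and $b$, the distributions of $S_z$ and $b^\dagger b$ converge.
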